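\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}[Defn]{Remark}
\newtheorem{Example}[Defn]{Example}
\newtheorem{Defn-Remark}[Defn]{Definition and Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\newcommand{\br}{\medskip\noindent}
\allowdisplaybreaks[1]

\title[Stripping and a sum rule for non-commutative states]{Coefficient stripping and a sum rule for non-commutative states}
\author{Claude}
\date{Autonomous unpublished manuscript}

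\begin{document}

\begin{abstract}
Anshelevich described coefficient stripping in several non-commuting variables, and the orthogonality of the c-free Appell polynomials, for normalized states with monic orthogonal polynomials. We extend both theorems to all states, and then make them quantitative by proving a Killip--Simon sum rule in any number of variables. It equates a sum over the Jacobi parameters with two spectral terms: a Fuglede--Kadison determinant relative to the free semicircular trace, and the cost of the non-tempered part of the representation. The role of the eigenvalues outside $[-2,2]$ is played by representations built from tuples of matrices, whose cost we compute in closed form. The proof uses neither random matrices nor complex analysis.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
We first recall the situation in one variable. Let $\mu$ be a probability measure on the line with Jacobi parameters $(\beta_0, \beta_1, \ldots)$, $(\gamma_1, \gamma_2, \ldots)$. Deleting $\beta_0$ and $\gamma_1$ gives the stripped measure. It can also be read off from the continued fraction for the moments of $\mu$, or from the polynomials of the second kind. These three descriptions are algebraic. The analytic counterpart is the sum rule of Killip and Simon \cite{KS}. Write $g(t) = t - 1 - \log t$, and let $h$ be the density of the absolutely continuous part of $\mu$ with respect to the semicircle law $\sigma$. Then
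\begin{equation}
\label{KS}
\frac12 \sum_{n \geq 0} \beta_n^2 + \sum_{n \geq 1} g(\gamma_n) = - \int \log h \,d\sigma + \sum_{E} \int_2^{\abs{E}} \sqrt{t^2 - 4} \,dt,
\end{equation}
where $E$ runs over the support of $\mu$ outside $[-2,2]$.

\br
Anshelevich \cite[Theorem~2]{AnsIII} carried the three algebraic descriptions over to states on non-commutative polynomials. His theorem concerns the map $\Phi$ of Belinschi and Nica \cite{BN}, which is inverse to stripping. It requires a monic orthogonal polynomial system (MOPS), mean zero and identity covariance, and it strips only the states in the range of $\Phi$. Under the same standing hypotheses he showed \cite[Theorem~8]{AnsIII} that the c-free Appell polynomials of a pair $(\phi, \psi)$ are orthogonal exactly when $\psi$ is a free product of semicircle laws and $\phi = \Phi[\psi]$.

\br
Theorems~\ref{Thm:Stripping} and~\ref{Thm:Orthogonal} below remove these hypotheses. This part is elementary once the stripped state is allowed to be matrix-valued. Our main result, Theorem~\ref{Thm:Sum-rule}, supplies the analytic description. For every bounded unital state in $d$ variables, scalar or matrix-valued, with Jacobi parameters $B_i^{(n)}$, $C^{(n)}$,
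\begin{equation}
\label{Main}
\frac12 \sum_{n \geq 0} \sum_{i=1}^d \Tr \bigl(B_i^{(n)}\bigr)^2 + \sum_{n \geq 1} \Tr g\bigl(C^{(n)}\bigr) = - \tr \log h + \mc{E}(X).
\end{equation}
Here $h$ is the density of the state with respect to the free semicircular trace. The term $\mc{E}(X)$ depends only on the tuple $X$ of multiplication operators, is additive over direct sums, and vanishes exactly when $X$ is tempered. Applied to the stripped state, \eqref{Main} measures the failure of the c-free Appell polynomials to be orthogonal, for $\psi$ semicircular. Anshelevich's orthogonality theorem corresponds to the case when both sides vanish (Corollary~\ref{Cor:Appell}).

\br
The main difficulty is to find what replaces an eigenvalue. In one variable, $E = w + w^{-1}$ with $w$ real and $0 < \abs{w} < 1$. In $d$ variables, $w$ becomes a column of $d$ matrices satisfying a reality condition. We extend it to an invertible column of operators $W$, and the tuple $X(w) = W + W^{-1}$ is self-adjoint. For $d \geq 2$ it acts on an infinite-dimensional space, but its cost is finite-dimensional:
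\[
\mc{E}(X(w)) = \Tr \bigl[ \tfrac12 (T^{-1} - T) + \log T \bigr], \qquad T = \sum_i w_i^* w_i.
\]
The singular part of every state with eventually free Jacobi parameters is such an $X(w)$. In general, $\mc{E}$ is the lower semicontinuous envelope of this expression. For $d \geq 2$ we do not have a closed formula for the cost of every irreducible tuple. The operators $W_i$ come from the lowering operators of the c-free Appell polynomials.

\br
For a single operator, \eqref{KS} was extended to matrix measures in \cite{DKS}, reproved by large deviations in \cite{GNR}, and extended to infinite multiplicity in \cite{Mis}. Szeg\H{o} theorems for row isometries can be found in \cite{GK} and its references. The closest earlier work is that of Austin \cite{Aus}, on unitary representations of free groups. Using random unitary matrices, he relates an entropy built from Verblunsky coefficients to a Fuglede--Kadison determinant and a ``zeroth-order entropy'', which vanishes exactly on tempered representations. The form of \eqref{Main}, and the use of the states $\tau + t \phi$ in Proposition~\ref{Prop:Cost}, are modelled on his results. Guionnet, Husson and Reker \cite{GHR} prove a large deviation principle, with a variational rate function, for the spectrum of a polynomial in Gaussian matrices. We use neither work in the proofs. To our knowledge, \eqref{Main} for $d \geq 2$, the tuples $X(w)$, and the formula for their cost are new. Passing to the limit by semicontinuity is an idea of \cite{KS}.

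\br
Section~\ref{Section:Prelim1} fixes the algebraic notation, and Section~\ref{Section:Second-kind} treats stripping and orthogonality. Section~\ref{Section:Prelim2} gives the operator-algebraic background. Section~\ref{Section:Bound} constructs the tuples $X(w)$ and proves the sum rule for a dense class of states. The general case and its consequences are in Section~\ref{Section:Sum-rule}.

\section{Preliminaries I}
\label{Section:Prelim1}

\subsection{Polynomials and states}
Let $\mc{P} = \C\langle x_1, \ldots, x_d \rangle$ with $x_i^* = x_i$, and $\mc{P}^k = \mc{P} \otimes \C^k$. For a word $u$, write $x_u = x_{u(1)} \cdots x_{u(n)}$, and similarly for operators. The reversed word is $\bar u$, and $u^-$ is $u$ without its first letter. The difference quotients are $\partial_j x_u = \sum_{u = u' j u''} x_{u'} \otimes x_{u''}$.

\br
A \emph{$k \times k$ state} is a linear map $\phi: \mc{P} \to M_k(\C)$ for which
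\[
\ip{p \otimes a}{q \otimes b}_\phi = \ip{a}{\phi[p^* q] b}
\]
is a positive semi-definite form on $\mc{P}^k$. It is \emph{unital} if $\phi[1] = I$, which we do not always assume, and \emph{faithful} if the form is definite. We put $\phi[p \otimes a] = \phi[p] a$. Convergence of states means convergence of all moments.

\br
Let $H_\phi$ be the associated Hilbert space, $X_i$ the operator of left multiplication by $x_i$, and $\iota: \C^k \to H_\phi$ the inclusion of the constants. Then $\phi[p] = \iota^* p(X) \iota$. The state is \emph{bounded} if the $X_i$ are. A \emph{vector state} of a self-adjoint tuple $Y$ on $K$ is a state $v^* p(Y) v$ with $v: \C^k \to K$ linear. If the range of $v$ generates $K$ under $Y$, then $Y$ is the tuple of this state.

\subsection{Jacobi parameters}
Let $H_n \subset H_\phi$ be the image of the polynomials of degree at most $n$, and $E_n = H_n \ominus H_{n-1}$. Each $X_i$ is block tridiagonal, with blocks
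\[
B_i^{(n)}: E_n \to E_n, \qquad L_i^{(n)}: E_{n-1} \to E_n, \qquad L_i^{(n)*};
\]
see \cite{BCJ}. The row $L^{(n)} = (L_1^{(n)}, \ldots, L_d^{(n)})$ maps $E_{n-1}^d$ onto $E_n$. Put $C^{(n)} = L^{(n)*} L^{(n)}$ and $C^{(0)} = \phi[1]$. The state is faithful if and only if all $C^{(n)}$ are invertible.

\br
Let $\mc{F}$ be the full Fock space of $\C^d$, with left creation operators $\ell_i$, and put $s_i = \ell_i + \ell_i^*$. We use the same letters on $\mc{F}^k = \mc{F} \otimes \C^k$, and write $\Pi$ for the projection onto level zero. For faithful $\phi$, the unitary parts of $\iota$ and of the $L^{(n)}$ identify $H_\phi$ with $\mc{F}^k$, in such a way that $L^{(n)} = (\ell_1, \ldots, \ell_d) (C^{(n)})^{1/2}$. We call this the \emph{Jacobi model}. Conversely, any Hermitian $B_i^{(n)}$ and positive definite $C^{(n)}$ of size $k d^n$ define a faithful state. The \emph{free} values $B_i^{(n)} = 0$, $C^{(n)} = I$ give $X = s$ and $\phi = \tau I_k$, where $\tau$ is the law of a standard free semicircular family.

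\br
Define
\[
\Sigma(\phi) = - \log \det C^{(0)} + \frac12 \sum_{n \geq 0} \sum_{i} \Tr \bigl(B_i^{(n)}\bigr)^2 + \sum_{n \geq 1} \Tr g\bigl(C^{(n)}\bigr),
\]
with $\Sigma(\phi) = \infty$ if $\phi$ is not faithful. Clearly $\Sigma(\phi_1 \oplus \phi_2) = \Sigma(\phi_1) + \Sigma(\phi_2)$. Also, $\Sigma$ is lower semicontinuous. Indeed, all terms but the first are non-negative. Up to and including the first singular $C^{(n)}$, each term is a continuous $(-\infty, \infty]$-valued function of finitely many moments. Finally, since $g(t) \geq (\sqrt t - 1)^2$, in the Jacobi model the Hilbert--Schmidt norms satisfy
\begin{equation}
\label{HS}
\frac12 \sum_i \norm{X_i - s_i}_2^2 \leq \Sigma(\phi) + \log \det \phi[1].
\end{equation}
In particular, $\Sigma(\phi) = \infty$ for unbounded $\phi$.

\subsection{Appell polynomials}
For scalar unital states $\phi, \psi$, the c-free Appell polynomials \cite[Section~5]{AnsIII} are the monic family determined by $A_\emptyset^{\phi,\psi} = 1$ and, for $u \neq \emptyset$,
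\[
\partial_j A_u^{\phi, \psi} = \sum_{u = u' j u''} A_{u'}^{\psi} \otimes A_{u''}^{\phi, \psi}, \qquad \phi[A_u^{\phi, \psi}] = 0,
\]
where $A^\psi = A^{\psi, \psi}$. The polynomials $U_u = A_u^\tau$ are the Chebyshev polynomials. They satisfy $x_i U_u = U_{iu} + \delta_{i, u(1)} U_{u^-}$ and $U_u^* = U_{\bar u}$, and are orthonormal for $\tau$. Using them as the standard basis, we regard $\mc{P}^k$ as a subspace of $\mc{F}^k$. Then $x_i$ acts as $s_i$, and $\ell_i^*$ acts as the lowering operator $(\tau \otimes I) \partial_i$ of \cite[Proposition~5]{AnsIII}.

\section{Polynomials of the second kind for arbitrary states}
\label{Section:Second-kind}

\noindent
For a unital $k \times k$ state $\phi$, define $\mc{Q}: \mc{P}^k \to \mc{P}^{dk}$ by $\mc{Q} P = \bigl((I \otimes \phi) \partial_j P\bigr)_{j=1}^d$, that is,
\[
\mc{Q}(x_u \otimes a) = \sum_{u = u' j u''} x_{u'} \otimes e_j \otimes \phi[x_{u''}] a.
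\]
The leading term of $\mc{Q}(x_u x_j \otimes a)$ is $x_u \otimes e_j \otimes a$. So $\mc{Q}$ is onto, kills the constants, and lowers every positive degree by exactly one. We call a polynomial \emph{orthogonal} if it is orthogonal to all polynomials of lower degree.

\begin{Thm}
\label{Thm:Stripping}
Let $\phi$ be any unital $k \times k$ state, and $b_i = \phi[x_i]$. The following conditions on a $dk \times dk$ state $\rho$, with $k \times k$ blocks $\rho_{ij}$, are equivalent. Exactly one state $\rho = \phi'$ satisfies them.
\begin{enumerate}
\item[(a)]
As formal power series in non-commuting variables $z_i$,
\[
I - \phi[(1 - x \cdot z)^{-1}]^{-1} = \sum_i b_i z_i + \sum_{i,j} z_i \, \rho_{ij}[(1 - x \cdot z)^{-1}] \, z_j.
\]
\item[(b)]
The Jacobi parameters of $\rho$ are those of $\phi$, shifted by one. That is, some unitary $H_\phi \ominus E_0 \to H_\rho$ carries $E_{n+1}$, $B_i^{(n+1)}$, $L_i^{(n+2)}$ and $(L_j^{(1)} \iota)_{j}$ to the $E_n$, $B_i^{(n)}$, $L_i^{(n+1)}$ and $\iota$ of $\rho$, for all $n \geq 0$.
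\item[(c)]
$\rho_{ij}[1] = \phi[x_i x_j] - b_i b_j$, and $\mc{Q}$ maps the $\phi$-orthogonal polynomials of positive degree to $\rho$-orthogonal polynomials.
\item[(d)]
$\ip{P}{Q}_\phi = \ip{\phi[P]}{\phi[Q]} + \ip{\mc{Q} P}{\mc{Q} Q}_\rho$ for all $P, Q \in \mc{P}^k$.
\end{enumerate}
Every pair $(b, \rho)$ of a Hermitian tuple and a $dk \times dk$ state arises from exactly one unital state $\phi = \Phi_b[\rho]$.
\end{Thm}

\begin{proof}
Let $\pi = 1 - \iota \iota^*$. Put $X_i' = \pi X_i \pi$, $\iota_j' = \pi X_j \iota$, and $\phi'_{ij}[p] = \iota_i'^* p(X') \iota_j'$. Since $\pi X_i X_u \iota = X_i' \pi X_u \iota + \iota_i' \phi[x_u]$, induction gives
\[
\pi X_u \iota = \sum_{u = u' j u''} X'_{u'} \, \iota'_j \, \phi[x_{u''}].
\]
Thus $\pi P(X) \iota = (\mc{Q} P)(X') \iota'$. This proves (d) for $\phi'$, and (b) and (c) follow from the stated properties of $\mc{Q}$. Condition (a) for $\phi'$ is the Schur complement formula for $1 - X \cdot z$ with respect to $E_0 \oplus E_0^\perp$.

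\br
It remains to see that each condition determines $\rho$. This is clear for (a), (b) and (d). For (c), there are $\phi$-orthogonal polynomials with any given leading term. So for $u \neq \emptyset$ and $c \in \C^{dk}$, condition (c) specifies a polynomial with leading term $x_u \otimes c$ on which $\rho$ vanishes. This determines $\rho$ from $\rho[1]$ by induction on the degree.

\br
Given $(b, \rho)$, write the $\iota$ of $\rho$ as a row $(\iota_1, \ldots, \iota_d)$. The operators $\left(\begin{smallmatrix} b_i & \iota_i^* \\ \iota_i & X_i^\rho \end{smallmatrix}\right)$ on $\C^k \oplus H_\rho$ define the required state, which is unique by (a).
\end{proof}

\begin{Remark}
The Belinschi--Nica map is $\Phi[\psi] = \Phi_0[I_d \otimes \psi]$. Suppose $\psi$ has a MOPS $\{Q_u\}$. By (d), the centered polynomials with $\mc{Q} P_{uj} = Q_u \otimes e_j$ form a MOPS for $\Phi[\psi]$, and (b) says that the recursion coefficients are tensored with $I_d$ and shifted. In this way Theorem~2 of \cite{AnsIII} is the case $k = 1$, $b = 0$, $\rho = I_d \otimes \psi$, with $\psi$ having a MOPS. The representation (a) by itself is a form of the Boolean L\'evy--Khinchin formula; compare \cite{PV}.
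\end{Remark}

\begin{Thm}
\label{Thm:Orthogonal}
Let $\phi, \psi$ be any scalar unital states, with covariance matrices $C_\phi$, $C_\psi$. Then
\begin{equation}
\label{Gram}
\ip{A_{ui}^{\phi,\psi}}{A_{vj}^{\phi,\psi}}_\phi = \phi'_{ij}\bigl[(A_u^\psi)^* A_v^\psi\bigr].
\end{equation}
If $C_\phi = 0$, the c-free Appell polynomials are orthogonal for every $\psi$. Otherwise, those of different degrees are orthogonal if and only if
\[
\phi' = C_\phi \, \psi \quad \text{and} \quad \psi' = C_\psi \, \psi,
\]
and all of them are orthogonal if and only if, in addition, $C_\phi$ and $C_\psi$ are diagonal.
\end{Thm}

\begin{proof}
By definition, $\mc{Q} A_{uj}^{\phi,\psi} = A_u^\psi \otimes e_j$, as noted in \cite[Section~5.2]{AnsIII}. So \eqref{Gram} follows from Theorem~\ref{Thm:Stripping}(d). If $C_\phi = \phi'[1]$ is zero, then $\phi' = 0$.

\br
Let $C_\phi \neq 0$, and suppose different degrees are orthogonal. Taking $u = \emptyset$ gives $\phi'[A_v^\psi] = 0$ for $v \neq \emptyset$, so $\phi' = C_\phi \psi$. Then \eqref{Gram} shows that the $A^\psi_u$ of different degrees are orthogonal for $\psi$. The same argument for the pair $(\psi, \psi)$ gives $\psi' = C_\psi \psi$. Conversely, under these two conditions, \eqref{Gram} and induction give
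\[
\ip{A_{ui}^{\phi,\psi}}{A_{vj}^{\phi,\psi}}_\phi = \delta_{\abs{u}, \abs{v}} \, (C_\phi)_{ij} \prod_t (C_\psi)_{u(t), v(t)}. \qedhere
\]
\end{proof}

\noindent
By Theorem~\ref{Thm:Stripping}(a) and the relation between Boolean and free cumulants \cite[Section~4.3]{AnsIII}, the condition $\psi' = C_\psi \psi$ says that the free cumulants of $\psi$ of order three and higher vanish. So Theorem~8 of \cite{AnsIII} is a special case.

\section{Preliminaries II}
\label{Section:Prelim2}

\subsection{Densities}
Let $\mc{M} = W^*(s_1, \ldots, s_d)$, so that $\mc{F} = L^2(\mc{M}, \tau)$; see \cite{VDN}. The commutant $\mc{N}$ of the $s_i$ on $\mc{F}^k$ consists of the right multiplications of row vectors by elements of $M_k(\mc{M})$. It carries the trace $\tr Y = \Tr(\Pi Y)$, with $\tr 1 = k$. Call $Y \in \mc{N}$ a \emph{polynomial} if its entries are polynomials in $s$. In that case $[\ell_i, Y]$ has finite rank, because $\ell_i$ commutes with right multiplication by $s_j$ up to a multiple of $\Pi$.

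\br
For $h \in L^1(\mc{N})_+$, let $\tau_h$ be the state with $\norm{P}_{\tau_h} = \norm{h^{1/2} P}_{\mc{F}^k}$. These are exactly the vector states of multiples of $s$. For a bounded self-adjoint tuple $X$ on $H$, let $H_\ac$ be the closed span of the ranges of the bounded operators $\mc{F} \to H$ intertwining $s$ with $X$, and let $H_\sing = H \ominus H_\ac$. Both subspaces reduce $X$. The restriction $X_\sing$ is disjoint from $s$, so $s \oplus X_\sing$ generates $\mc{M} \oplus W^*(X_\sing)$. Accordingly, every bounded state decomposes as
\[
\phi = \tau_h + \phi_\sing, \qquad \text{and we put} \qquad S(\phi) = - \tr \log h \in (-\infty, \infty].
\]
Thus $e^{-S(\phi)}$ is the Fuglede--Kadison determinant \cite{FK} of $h$. A tuple is \emph{tempered} if $\norm{p(X)} \leq \norm{p(s)}$ for all $p \in \mc{P}$.

\subsection{Two formulas for the determinant}
The first lemma rests on a variational formula of a kind that goes back to Arveson \cite{Arv67}.

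\begin{Lemma}
\label{Lemma:lsc}
$S$ is lower semicontinuous on the bounded $k \times k$ states.
\end{Lemma}

\begin{proof}
For a polynomial $q \in \mc{N}$, let $Q_c = q(1 \otimes e_c) \in \mc{P}^k$. It suffices to show that
\[
\tr \log h = \inf_{q, \ \delta > 0} \Bigl\{ \sum_{c=1}^k \norm{Q_c}_\phi^2 + \delta \Tr \phi[1] - k - \tr \log (q q^* + \delta) \Bigr\},
\]
since the expression in braces is continuous in $\phi$. Put $a = q q^* + \delta$. The first two terms add up to at least $\tr(h a)$. Moreover
\[
\tr \log h + \tr \log a \leq \tr(h a) - k.
\]
For bounded invertible $h$ this follows from multiplicativity of the determinant and $\log t \leq t - 1$, and in general by truncation. So the infimum is at least $\tr \log h$.

\br
Conversely, fix $t > 0$. Apply Kaplansky's density theorem to matrices over $\mc{M} \oplus W^*(X_\sing)$. It gives polynomials $q$ converging boundedly and $*$-strongly to $(h + t)^{-1/2}$, with $\norm{Q_c}_{\phi_\sing} \to 0$. Along them, the expression in braces has a limit which is at most $\delta \Tr \phi[1] + \tr \log (h + t)$. Let $\delta, t \to 0$.
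\end{proof}

\noindent
Below, $\det$ is the ordinary determinant of a finite rank perturbation of the identity, and $\theta(Y) = \sum_i \ell_i Y \ell_i^*$.

\begin{Lemma}
\label{Lemma:Trace}
Let $G \in \mc{N}$ be positive and invertible, with all $[\ell_i, G]$ of finite rank. Then
\[
\tr \log G = \frac12 \sum_i \Tr \bigl( s_i [\ell_i, G] G^{-1} \bigr) - \log \det \bigl( (\Pi + \theta(G)) G^{-1} \bigr).
\]
\end{Lemma}

\begin{proof}
Let $Y \in \mc{N}$ have all $[\ell_i, Y]$ of finite rank. Since $[Y, s_i] = 0$, we have $[Y, \ell_i^*] = [\ell_i, Y]$. Using $\theta(1) = 1 - \Pi$,
\[
\theta(Y) - Y = \sum_i [\ell_i, Y] \ell_i^* - Y \Pi = \sum_i \ell_i [\ell_i, Y] - \Pi Y.
\]
So this operator has finite rank, and the determinant in the lemma is defined. Averaging the traces of the two expressions gives
\begin{equation}
\label{Anomaly}
\tr Y = \frac12 \sum_i \Tr \bigl(s_i [\ell_i, Y]\bigr) - \Tr \bigl(\theta(Y) - Y\bigr).
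\end{equation}

\br
Now replace $G$ by $G_t = 1 + t(G - 1)$, $0 \leq t \leq 1$. Both sides of the lemma vanish at $t = 0$, and we compare derivatives. Put $Y = \dot G_t G_t^{-1}$. The left-hand side has derivative $\tr Y$. The operators
\[
D_i = [\ell_i, G_t] G_t^{-1} = \ell_i - G_t \ell_i G_t^{-1}, \qquad M = (\Pi + \theta(G_t)) G_t^{-1}
\]
are such that $D_i$ and $M - 1$ are differentiable in trace norm, with
\[
\dot D_i = [\ell_i, Y] + [Y, D_i], \qquad \dot M M^{-1} = \theta(Y) - M Y M^{-1}.
\]
Here $\Tr(s_i [Y, D_i]) = 0$ because $Y$ commutes with $s_i$. Also $M Y M^{-1} - Y = [M - 1, Y M^{-1}]$ has trace zero. So the derivative of the right-hand side is the right-hand side of \eqref{Anomaly}.
\end{proof}

\section{Bound states}
\label{Section:Bound}

\subsection{Definition and basic properties}
Put $f(t) = \frac12 (t^{-1} - t) + \log t$.

\begin{Defn}
A \emph{real point} is a tuple $w = (w_1, \ldots, w_d)$ of operators on a finite-dimensional, possibly zero, Hilbert space $K_0$, such that
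\begin{enumerate}
\item[(i)] $\sum_{\abs{u} = n} \norm{w_u}^2 \to 0$ as $n \to \infty$,
\item[(ii)] $T = \sum_i w_i^* w_i$ is invertible,
\item[(iii)] each $w_i (T^{-1} - 1)$ is Hermitian.
\end{enumerate}
Its \emph{cost} is $F(w) = \Tr f(T)$.
\end{Defn}

\noindent
Let $\mc{D}$ be the orthogonal complement in $K_0^d$ of the range of the column $w$, with coordinate maps $\gamma_i: \mc{D} \to K_0$. On $K = K_0 \oplus (\mc{F} \otimes \mc{D})$ define
\[
W_i = \begin{pmatrix} w_i & \gamma_i \Pi \\ 0 & \ell_i^* \end{pmatrix}.
\]
The column $W: K \to K^d$ is invertible, and $W^* W = T \oplus 1$. Its inverse is the row $V = (T^{-1} \oplus 1) W^*$, so that $W_i V_j = \delta_{ij}$ and $\sum_i V_i W_i = 1$. By (iii), $V_i - W_i^*$ is self-adjoint and of finite rank. Hence the operators
\[
X_i(w) = V_i + W_i = \begin{pmatrix} w_i + T^{-1} w_i^* & \gamma_i \Pi \\ \Pi \gamma_i^* & s_i \end{pmatrix}
\]
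are self-adjoint. We call $X(w)$ the \emph{bound state} of $w$. The subspace $K_0$ generates $K$.

\begin{Example}
The one-dimensional real points are the $w \in \mathbb{R}^d$ with $0 < \abs{w} < 1$. For $d = 1$ we have $\mc{D} = 0$ and $X(w) = w + w^{-1}$, and $F(w)$ is the eigenvalue term in \eqref{KS}. In general, the vector state of $X(w)$ on $K_0$ is $\Phi_b[C \tau]$, where $b_i = w_i + T^{-1} w_i^*$ and $C$ is the projection onto $\mc{D}$. So bound states come from degenerate matrix versions of the free Meixner states in Theorem~\ref{Thm:Orthogonal}.
\end{Example}

\noindent
Let $K_n$ be the sum of $K_0$ and the first $n$ levels of $\mc{F} \otimes \mc{D}$. These subspaces are finite-dimensional and invariant under the $W_i$, and their union is dense. Products of $n$ of the $W_i$ map $K_n$ into $K_0$. The sums in (i) are submultiplicative, so they decay exponentially. Therefore
\begin{equation}
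\label{Decay}
\sum_u \norm{W_u \xi}^2 < \infty \qquad (\xi \in K_n).
\end{equation}
Write $X = X(w)$. From $W_i V_j = \delta_{ij}$ and the Chebyshev recursion we get the Wick formula $U_u(X) = \sum_{u = u' u''} V_{u'} W_{u''}$. Consequently
\begin{equation}
\label{Wick}
V_{uj} = U_{uj}(X) - U_u(X) W_j, \qquad W_i U_u(X) = \delta_{i, u(1)} U_{u^-}(X) + W_i W_u.
\end{equation}

\begin{Lemma}
\label{Lemma:Bound}
\begin{enumerate}
\item[(a)]
Every bound state is singular, that is, $K_\ac = 0$.
\item[(b)]
Let $W: K \to K^d$ be any bounded invertible column, with inverse $V$. Suppose that each $V_i + W_i$ is self-adjoint, that $W^* W - 1$ has finite rank, and that $\sum_{\abs{u} = n} \norm{W_u \xi}^2 \to 0$ for all $\xi \in K$. Then $W$ is unitarily equivalent to the column constructed from a real point $w$, and $\Tr f(W^* W) = F(w)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For part (a), let $R: \mc{F} \to K$ be a bounded intertwiner, and $\zeta = R 1$. For every $\xi \in K$,
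\[
\sum_u \abs{\ip{\zeta}{U_u(X) \xi}}^2 = \norm{R^* \xi}^2 < \infty.
\]
By \eqref{Wick}, also $\sum_u \abs{\ip{\zeta}{V_u \xi}}^2 < \infty$. Let $\xi \in K_n$, and let $\{\xi_a\}$ be an orthonormal basis of $K_n$. Since $\xi = \sum_{\abs{u} = m} V_u W_{\bar u} \xi$,
\[
\abs{\ip{\zeta}{\xi}}^2 \leq \sum_{\abs{u} = m} \sum_a \abs{\ip{\zeta}{V_u \xi_a}}^2 \cdot \sum_{\abs{u} = m} \norm{W_u \xi}^2 \longrightarrow 0.
\]
So $\zeta = 0$ and $R = 0$.

\br
For part (b), put $\hat T = W^* W$, and let $K_0$ be the range of $\hat T^{-1} - 1$. The operator $V_i - W_i^* = (\hat T^{-1} - 1) W_i^*$ is self-adjoint, so it equals $W_i (\hat T^{-1} - 1)$. Thus $K_0$ is invariant under $W_i$, and the restriction $w$ is a real point with $\hat T = T \oplus 1$. The column $W$ maps $K_0^\perp$ unitarily onto $(W K_0)^\perp = \mc{D} \oplus (K_0^\perp)^d$. So if $N_i$ is the compression of $W_i$ to $K_0^\perp$, the $N_i^*$ are isometries with orthogonal ranges, and the complement of these ranges is identified with $\mc{D}$. Since $N_u$ is the compression of $W_u$, we have $\sum_{\abs{u} = n} \norm{N_u \xi}^2 \to 0$. Hence $K_0^\perp = \bigoplus_u N_u^* \mc{D} \cong \mc{F} \otimes \mc{D}$, with $N_i = \ell_i^*$.
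\end{proof}

\subsection{Regular states}

\begin{Defn}
A bounded state $\phi$ is \emph{regular} if
\begin{enumerate}
\item[(i)] the identity map of $\mc{P}^k$ extends to a bounded operator $J: H_\phi \to \mc{F}^k$,
\item[(ii)] the lowering operators $\ell_i^*$ on $\mc{P}^k$ extend to bounded operators $W_i$ on $H_\phi$,
\item[(iii)] each $D_i = X_i - W_i - W_i^*$ has finite rank, the adjoint being taken in $H_\phi$.
\end{enumerate}
\end{Defn}

\begin{Prop}
\label{Prop:Regular}
Let $\phi$ be regular. Then $H_\sing = \ker J$ and $h = (J J^*)^{-1}$. The column $W$ restricts to an invertible column on $H_\sing$, with inverse $(X_i - W_i)_i$. If $T$ denotes $W^* W$ for this restriction, then $T - 1$ has finite rank, and
\[
\Sigma(\phi) = S(\phi) + \Tr f(T).
\]
\end{Prop}

\begin{proof}
By (i), $\phi$ is faithful. Put $V_i = X_i - W_i = W_i^* + D_i$, and let $\varepsilon = \Pi J: H_\phi \to \C^k$. On polynomials $V_i$ acts as $\ell_i$, so
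\[
J V_i = \ell_i J, \qquad J W_i = \ell_i^* J.
\]
For the same reason, the row $(\iota, V_1, \ldots, V_d)$ and the column $(\varepsilon, W_1, \ldots, W_d)$ are inverse to each other. So
\[
M = \iota \iota^* + \sum_i V_i V_i^* \qquad \text{has inverse} \qquad M^{-1} = \varepsilon^* \varepsilon + \sum_i W_i^* W_i,
\]
and $M - 1 = \iota(\iota^* - \varepsilon) + \sum_i V_i D_i$ has finite rank. We evaluate
\[
\Theta = \frac12 \sum_i \Tr(X_i D_i) - \log \det M
\]
in two ways.

\br
\emph{The Jacobi side.} The row maps $\C^k \oplus H_{n-1}^d$ onto $H_n$. Since $W_i$ lowers the degree, the row is block triangular with diagonal blocks $\iota, L^{(1)}, \ldots, L^{(n)}$. The column has the inverse diagonal blocks. So the compression of $M^{-1}$ to $H_n$ has determinant $\prod_{m=0}^n (\det C^{(m)})^{-1}$.

\br
Next, $X_i$ is tridiagonal, so only the tridiagonal part of $D_i$ contributes to the trace. The diagonal blocks of $D_i$ are $B_i^{(m)}$. The blocks of $D_1, \ldots, D_d$ from $E_{m-1}$ to $E_m$ form the row $L^{(m)} - (L^{(m)*})^{-1}$. Compressing $X_i$ and $D_i$ to $H_n$, we get for $\frac12 \sum_i \Tr(X_i D_i)$ the approximation
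\[
\frac12 \sum_{m=0}^n \sum_i \Tr \bigl(B_i^{(m)}\bigr)^2 + \sum_{m=1}^n \Tr \bigl(C^{(m)} - I\bigr).
\]
Since $D_i$ and $M^{-1} - 1$ have finite rank, we may let $n \to \infty$, and $\Theta = \Sigma(\phi)$.

\br
\emph{The spectral side.} Put $K = \ker J$ and $G = J J^* \in \mc{N}$. The operator $J$ intertwines $X$ with $s$ and has dense range. By polar decomposition, $K^\perp \cong \mc{F}^k$ as a module over $\mc{M}$. So $K^\perp \subset H_\ac$ has $\mc{M}$-dimension $k$. Since $H_\ac$ is generated by $k$ vectors, it equals $K^\perp$. The projection of $P \in \mc{P}^k$ onto $K^\perp$ has norm $\norm{G^{-1/2} P}_{\mc{F}^k}$, so $h = G^{-1}$ and $S(\phi) = \tr \log G$.

\br
The operator $G$ need not be invertible in $\mc{N}$, so let $G_\delta = G + \delta$. The intertwining relations give $J M J^* = \Pi + \theta(G)$ and $J \iota \iota^* J^* = \Pi$, and hence
\[
[\ell_i, G_\delta] = J D_i J^*, \qquad \Pi + \theta(G_\delta) - G_\delta = J (M - 1 - \delta \iota \iota^*) J^*.
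\]
With $Z_\delta = J^* G_\delta^{-1} J$, Lemma~\ref{Lemma:Trace} becomes
\[
\tr \log G_\delta = \frac12 \sum_i \Tr(X_i D_i Z_\delta) - \log \det \bigl(1 + (M - 1 - \delta \iota \iota^*) Z_\delta \bigr).
\]
As $\delta \to 0$, $Z_\delta$ converges strongly to the projection $Z$ onto $K^\perp$. Denoting compressions by subscripts,
\[
S(\phi) = \frac12 \sum_i \Tr(X_i D_i Z) - \log \det M_{K^\perp}.
\]
By the Schur complement formula, $\det M_{K^\perp} = \det M \cdot \det (M^{-1})_K$. Therefore
\[
\Theta - S(\phi) = \frac12 \sum_i \Tr (X_i D_i)_K + \log \det (M^{-1})_K.
\]
The subspace $K$ is invariant under $V_i$ and $W_i$, and $\varepsilon$ vanishes on it. So the restrictions of $V$ and $W$ are inverse to each other, and $(M^{-1})_K = T$. For the restricted operators, the compression of $D_i$ is $V_i - W_i^* = V_i^* - W_i$. Thus $\sum_i D_i W_i = 1 - T$ and $\sum_i V_i D_i = T^{-1} - 1$ on $K$. Adding the traces gives $\sum_i \Tr (X_i D_i)_K = \Tr(T^{-1} - T)$, and so $\Theta - S(\phi) = \Tr f(T)$.
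\end{proof}

\noindent
We apply this to two families of states. The first is specified by its Jacobi parameters, the second by its spectral data.

\begin{Prop}
\label{Prop:Eventually-free}
Let $\phi$ be faithful, with $B_i^{(n)} = 0$ and $C^{(n)} = I$ for $n > N$. Then $X_\sing \cong X(w)$ for a real point $w$, and $\Sigma(\phi) = S(\phi) + F(w)$.
\end{Prop}

\begin{proof}
Let $\lambda_i$ be the creation operators on $H_\phi$ in the Jacobi model, so that $X_i = \lambda_i + \lambda_i^*$ on $E_n$ for $n > N$. On polynomials, write $W_i$ for the lowering operators, and put $R_i = W_i - \lambda_i^*$. The relation $W_i (X_j - W_j) = \delta_{ij}$ gives
\[
R_i \lambda_j \xi = W_i R_j \xi \qquad (\xi \in E_n, \ n > N).
\]
Since $R_j E_{N+1} \subset H_N$ and $W_i$ lowers the degree, $R_i E_{N+1+m} \subset H_{N-m}$. So $R_i$ has range in $H_N$ and vanishes on $E_n$ for $n \geq 2N+2$. Hence $W_i$ is bounded and $D_i$ has finite rank.

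\br
It also follows that $X_j - W_j = \lambda_j$ on these $E_n$, so $J \lambda_u \xi = \ell_u J \xi$ for $\xi \in E_{2N+2}$. For a homogeneous vector $\eta \in \mc{F}^k$, the vectors $\ell_u \eta$ are orthogonal and have equal norms. Each $J \xi$ is a finite sum of homogeneous vectors, and $E_{2N+2}$ is finite-dimensional. So $J$ is bounded, and $\phi$ is regular.

\br
Finally, the product of $n$ of the $W_i$ differs from the corresponding product of the $\lambda_i^*$ by an operator with range in $H_N$. Any $N+1$ further factors $W_i$ annihilate $H_N$. So for $\xi \in H_\phi$,
\[
\sum_{\abs{u} = n + N + 1} \norm{W_u \xi}^2 \leq \norm{W}^{2N+2} \sum_{\abs{u} = n} \norm{\lambda_u^* \xi}^2 \longrightarrow 0.
\]
Now apply Proposition~\ref{Prop:Regular} and Lemma~\ref{Lemma:Bound}(b).
\end{proof}

\begin{Prop}
\label{Prop:Upper}
Let $h \in L^1(\mc{N})_+$, and let $\omega$ be the vector state of a bound state $X(w)$ given by $v: \C^k \to K$. Then
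\[
\Sigma(\tau_h + \omega) \leq - \tr \log h + F(w).
\]
Equality holds if $h$ is an invertible polynomial, and the range of $v$ lies in some $K_n$ and generates $K$.
\end{Prop}

\begin{proof}
Assume first the conditions for equality, and write $\phi = \tau_h + \omega$, $X = X(w)$. Let $\mc{F}^k_h$ be $\mc{F}^k$ with the inner product $\ip{\cdot}{h \, \cdot}$. By Lemma~\ref{Lemma:Bound}(a), $s$ and $X$ are disjoint. So $P \mapsto (P, P(X) v)$ identifies $H_\phi$ with all of $\mc{F}^k_h \oplus K$, and $J$ is the first projection. Define $R_i: \mc{F}^k_h \to K_n$ by
\[
R_i (U_u \otimes a) = - W_i W_u v a.
\]
It is bounded by \eqref{Decay}, and has finite rank. By \eqref{Wick}, the lowering operator on $H_\phi$ is $\left(\begin{smallmatrix} \ell_i^* & 0 \\ R_i & W_i \end{smallmatrix}\right)$. The adjoint of $\ell_i^*$ on $\mc{F}^k_h$ is $h^{-1} \ell_i h$, which differs from $\ell_i$ by a finite rank operator. So $\phi$ is regular, and Proposition~\ref{Prop:Regular} gives the equality.

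\br
We remove the assumptions one at a time, each time using the lower semicontinuity of $\Sigma$. Suppose $v$ has range in $K_n$ but does not generate. Let $m = \dim K_0$, and apply the equality to $h \oplus I_m$ and to $(v, t \cdot \mathrm{id}): \C^k \oplus K_0 \to K_n$. As $t \to 0$, these states converge to $\phi \oplus \tau I_m$, on which $\Sigma$ has the value $\Sigma(\phi)$. This proves the inequality for $v$. A general $v$ is a limit of such maps.

\br
For general $h$, fix $r, \delta > 0$. By Kaplansky's theorem, $\min(h, r) + \delta$ is a bounded strong limit of polynomials $q q^* + \delta$. Both the states and the values of $\tr \log$ converge. Now let $r \to \infty$ and then $\delta \to 0$, using monotone convergence.
\end{proof}

\noindent
Taking $h = 1$ and $v = 0$ shows that $F(w) \geq 0$, although $f(t) < 0$ for $t > 1$.

\section{The sum rule}
\label{Section:Sum-rule}

\subsection{The general case}

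\begin{Defn-Remark}
For a bounded state $\phi$, let
\[
\mc{E}(\phi) = \inf \ \liminf_{n \to \infty} F(w^{(n)}) \in [0, \infty].
\]
The infimum is over all sequences $\tau_{h_n} + \omega_n \to \phi$ in which $\omega_n$ is a vector state of a bound state $X(w^{(n)})$. The definition does not involve Jacobi parameters. By a diagonal argument, $\mc{E}$ is lower semicontinuous.

\br
If $\tilde\phi$ is a vector state, of any size, of the tuple $X$ of $\phi$, then $\mc{E}(\tilde\phi) \leq \mc{E}(\phi)$. When the vectors defining $\tilde\phi$ are polynomials, this follows by using the same polynomials in the approximating states. In general it follows by semicontinuity. So $\mc{E}(\phi)$ depends only on $X$, and we write $\mc{E}(X)$, for any finitely generated bounded self-adjoint tuple. Passing to a direct summand does not increase $\mc{E}$. Adding $\tau_h$ to a sequence approximating $\phi_\sing$ shows that $\mc{E}(X) = \mc{E}(X_\sing)$.
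\end{Defn-Remark}

\begin{Thm}
\label{Thm:Sum-rule}
For every $d, k \geq 1$ and every bounded $k \times k$ state $\phi$,
\[
\Sigma(\phi) = S(\phi) + \mc{E}(X),
\]
with both sides in $(-\infty, \infty]$. For unital $\phi$, this is \eqref{Main}.
\end{Thm}

\begin{proof}
To show that $S(\phi) + \mc{E}(X) \leq \Sigma(\phi)$, we may assume that $\phi$ is faithful. Let $\phi_N$ be obtained by giving the Jacobi parameters of index $n > N$ their free values. Then $\phi_N \to \phi$. By Proposition~\ref{Prop:Eventually-free}, the singular part of $\phi_N$ is a vector state of some $X(w^{(N)})$, and
\[
S(\phi_N) + F(w^{(N)}) = \Sigma(\phi_N) \leq \Sigma(\phi).
\]
Let $N \to \infty$, using Lemma~\ref{Lemma:lsc} and the definition of $\mc{E}$.

\br
For the reverse inequality, write $\phi = \tau_h + \phi_\sing$. Let $\tau_{h_n} + \omega_n \to \phi_\sing$ as in the definition of $\mc{E}$. Then $\tau_{h + h_n} + \omega_n \to \phi$. By Proposition~\ref{Prop:Upper} and the monotonicity of $\tr \log$,
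\[
\Sigma(\tau_{h + h_n} + \omega_n) \leq - \tr \log h + F(w^{(n)}).
\]
Since $\Sigma$ is lower semicontinuous, $\Sigma(\phi) \leq S(\phi) + \mc{E}(X_\sing)$.
\end{proof}

\noindent
When $\Sigma(\phi) < \infty$, the proof also shows that $S(\phi_N) \to S(\phi)$ and $F(w^{(N)}) \to \mc{E}(X)$.

\begin{Prop}
\label{Prop:Cost}
Let $X$ be a finitely generated bounded self-adjoint tuple.
\begin{enumerate}
\item[(a)]
If $X = X(w)$, then $\mc{E}(X) = F(w)$.
\item[(b)]
$\mc{E}(X) = 0$ if and only if $X$ is tempered.
\item[(c)]
If $X = \bigoplus_\alpha X_\alpha$ is a finite or countable direct sum, then $\mc{E}(X) = \sum_\alpha \mc{E}(X_\alpha)$.
\item[(d)]
If $\mc{E}(X) < \infty$, then $X$ is the direct sum of a tempered tuple and at most countably many irreducible non-tempered tuples.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\phi$ be a $k \times k$ state with tuple $X$. For $t > 0$, the state $\phi_t = \tau I_k + t \phi_\sing$ has density $1$ and tuple $s^{\oplus k} \oplus X_\sing$. By the theorem,
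\begin{equation}
\label{Mollified}
\Sigma(\phi_t) = \mc{E}(X).
\end{equation}
Part (a) now follows from the case of equality in Proposition~\ref{Prop:Upper}. For finite sums, part (c) follows from the additivity of $\Sigma$. For a countable sum, $\mc{E}(X)$ is at least each partial sum by monotonicity, and at most their limit by semicontinuity.

\br
For part (b), suppose $\mc{E}(X) = 0$. By \eqref{HS} and \eqref{Mollified}, the Jacobi model of $\phi_t$ converges in norm to $s^{\oplus k}$ as $t \to 0$. Each of these models contains $X_\sing$, so $X_\sing$, and with it $X$, is tempered. Conversely, a state with a tempered tuple defines a positive functional on $M_k(C^*(s))$. By the Hahn--Banach theorem, this is a weak$^*$ limit of normal positive functionals on $M_k(\mc{M})$. So the state is a limit of states $\tau_{h_n}$, and $\mc{E}(X) = 0$.

\br
For part (d), \eqref{HS} and \eqref{Mollified} show that $s^{\oplus k} \oplus X_\sing$ is unitarily equivalent to a compact perturbation of $s^{\oplus k}$. So the essential norm of $p(X_\sing)$ is at most $\norm{p(s)}$. Let $\mc{I}$ be the ideal of compact operators in $C^*(1, X_\sing)$. A non-degenerate representation of an algebra of compact operators is a direct sum of irreducible ones \cite[Theorem~1.4.4]{Arv76}. Hence on the closure of $\mc{I} H_\sing$ the tuple is a direct sum of irreducible tuples. On the orthogonal complement it factors through the quotient by $\mc{I}$, and so is tempered.
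\end{proof}

\begin{Cor}
Let $\phi$ be faithful. Then
\[
\sum_n \Bigl( \sum_i \norm{B_i^{(n)}}_2^2 + \norm{C^{(n)} - I}_2^2 \Bigr) < \infty
\]
if and only if $\phi$ is bounded and the following three conditions hold.
\begin{enumerate}
\item[(a)] $X$ is the direct sum of a tempered tuple and irreducible tuples $X_\alpha$.
\item[(b)] $\sum_\alpha \mc{E}(X_\alpha) < \infty$.
\item[(c)] $\tr \log h > - \infty$.
\end{enumerate}
\end{Cor}

\begin{proof}
All $C^{(n)}$ are invertible, and $g(t)$ is comparable to $(t-1)^2$ near its only zero $t = 1$. So the series converges if and only if $\Sigma(\phi) < \infty$. Apply Theorem~\ref{Thm:Sum-rule} and Proposition~\ref{Prop:Cost}.
\end{proof}

\noindent
For $d = 1$, the irreducible non-tempered tuples are the numbers $E$ with $\abs{E} > 2$, and each of them is a bound state. So Theorem~\ref{Thm:Sum-rule} contains \eqref{KS} and its matrix version \cite{DKS}.

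\subsection{Stripping and orthogonality}
We can now add a spectral statement to Theorem~\ref{Thm:Stripping}, and a quantitative one to Theorem~\ref{Thm:Orthogonal}.

\begin{Cor}
\label{Cor:Appell}
Let $\phi$ be a bounded unital state with means $b_i$. Let $\phi'$ be its stripped state, with tuple $X'$, and put $C = \phi'[1]$.
\begin{enumerate}
\item[(a)]
$S(\phi) + \mc{E}(X) = \frac12 \sum_i \Tr b_i^2 + \Tr(C - I) + S(\phi') + \mc{E}(X')$.
\item[(b)]
Suppose $k = 1$ and $C$ is invertible. Then
\[
\frac12 \sum_{n \geq 1} \sum_i \Tr \bigl(B_i^{(n)}\bigr)^2 + \sum_{n \geq 2} \Tr g\bigl(C^{(n)}\bigr) = \log \det C + S(\phi') + \mc{E}(X'),
\]
and this quantity vanishes if and only if the polynomials $A_u^{\phi, \tau}$ of different degrees are orthogonal. If their Gram matrix $\Gamma = [\ip{A_u^{\phi,\tau}}{A_v^{\phi,\tau}}_\phi]_{u, v \neq \emptyset}$ is a bounded operator, the quantity equals
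\[
\log \det C - \sum_{j=1}^d (\log \Gamma)_{jj},
\]
the sum being over the one-letter words.
\end{enumerate}
\end{Cor}

\begin{proof}
By Theorem~\ref{Thm:Stripping}(b), the Jacobi parameters of $\phi'$ are those of $\phi$ shifted by one. Both identities therefore follow from Theorem~\ref{Thm:Sum-rule}, applied to $\phi$ and $\phi'$. The left-hand side in (b) vanishes exactly when $\phi' = C \tau$, which by Theorem~\ref{Thm:Orthogonal} is the orthogonality condition. By \eqref{Gram}, $\Gamma$ is the matrix of the form of $\phi'$ in the basis $U_u \otimes e_j$ of $\mc{F}^d$. If it is bounded, it commutes with the $s_i$. Then $\phi' = \tau_\Gamma$, so $\mc{E}(X') = 0$ and $S(\phi') = - \tr \log \Gamma$.
\end{proof}

\noindent
An affine change of variables extends part (b) from $\tau$ to any free product $\psi$ of non-degenerate semicircle laws.

\begin{Example}
Consider the free Meixner state $\phi = \Phi_0[\lambda I_d \otimes \tau]$ with $\lambda > 0$. These are the extremal states in \cite[Proposition~9]{AnsIII}, for $\psi = \tau$. Here $\Sigma(\phi) = d \, g(\lambda)$. Put $a = 1 - \lambda$. By \cite[Proposition~4]{AnsIII}, the c-free Appell polynomials $A_u = A_u^{\phi,\tau}$ are $A_j = U_j$ and $A_{uij} = U_{uij} + a \delta_{ij} U_u$. They are orthogonal, $\norm{A_u}_\phi^2 = \lambda$ for $u \neq \emptyset$, and $W_i A_{ju} = \delta_{ij} A_u$.

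\br
A vector $\xi = \sum_u c_u A_u$ lies in $\ker J$ if and only if $c_u + a \sum_j c_{ujj} = 0$ for all $u$. Non-zero square-summable solutions exist exactly when $a^2 d > 1$. Moreover,
\[
\norm{\xi}^2 - \norm{W \xi}^2 = \abs{c_\emptyset}^2 - a \sum_j \abs{c_j}^2.
\]
For given $c_\emptyset$ and $c_j$, the solution of least norm has $c_{uij} = - \delta_{ij} c_u / (a d)$. It follows that for $a^2 d > 1$ the singular part is a bound state with $\dim K_0 = d + 1$. The eigenvalues of $T$ are
\[
t_0 = \frac{1 - a}{a (a d - 1)} \ \text{ (once)}, \qquad t_1 = \frac{a d - 1}{a d (1 - a)} \ \text{ ($d$ times)},
\]
and so
\[
\mc{E}(X) = f(t_0) + d f(t_1) = \frac1a - a d - \log(a^2 d) + (d-1) \log t_1.
\]
For $d = 1$ this happens when $\lambda > 2$, and gives the two atoms of the free Meixner law. For $d \geq 2$ it also happens when $\lambda < 1 - d^{-1/2}$. In that range $t_1 > 1$, so a real point need not be a contraction.
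\end{Example}

\end{document}
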